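\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hg}{\mathfrak{H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\step}[1]{\par\medskip\noindent\textit{Step #1.} }

\begin{document}
\title{Derivatives of self-intersection local time of fractional Brownian motion:
limit theorems for all orders, dimensions and Hurst parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst parameter $H$, and let $p_\eps$ be the heat kernel. We determine the behavior as $\eps\to0$ of
\[
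\alpha_\eps(T)=\int_0^T\int_0^t\partial^kp_\eps(B_t-B_s)\,ds\,dt
\]
for every $d\ge1$, every multi-index $k$ and every $H\in(0,1)$, critical values included. After centering, $\alpha_\eps$ converges in $L^2$ if and only if $H<\min\{\frac{3}{2(d+|k|)},\frac{2}{d+2|k|}\}$. In all other cases we prove a functional limit theorem, jointly with $B$. The limit is a Hermite process, an independent Brownian motion, or an independent Brownian motion time-changed by the self-intersection local time. On some boundaries it is a sum of two of these.
\end{abstract}

\section{Introduction}

Let $B$ be a fractional Brownian motion in $\R^d$ with Hurst parameter $H\in(0,1)$, and let $k=(k_1,\dots,k_d)$ be a multi-index of length $m:=|k|\ge0$. With $p_\eps(x):=(2\pi\eps)^{-d/2}e^{-|x|^2/2\eps}$, define
\[
\alpha_\eps(T):=\int_0^T\int_0^t\partial^kp_\eps(B_t-B_s)\,ds\,dt .
\]
For $k=0$ and $Hd<1$, this variable converges to the self-intersection local time $L(T)$ (see \cite{HN}). For $k\neq0$ it approximates, up to a sign, a spatial derivative of the self-intersection local time. Such derivatives were introduced by Rosen \cite{Ro}.

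When $d=m=1$, the limit exists for $H<\frac23$ (Jung and Markowsky \cite{JM}). For $\frac23<H<1$, Jaramillo and Nualart \cite{JN1} showed that $\eps^{\frac32-\frac1H}\alpha_\eps(T)$ is asymptotically normal, and Yu \cite{Yu} treated $H=\frac23$.

Several other cases are known. For $m=0$, see Hu and Nualart \cite{HN} and the functional theorems of \cite{JN2}, where the case $Hd=\frac32$ is left open. For $m=1$ and $d\ge2$, see Markowsky \cite{Ma}, Das, Markowsky, Wu and Yu \cite{DMWY}, and Gu, Jiang and Yu \cite{GJY}. The last paper finds the sharp existence condition and central limit theorems at a fixed time. Xu and Yu \cite{XY} treat higher derivatives for Brownian motion in dimension $d\ge3$. For $m\ge2$ and $H\ne\frac12$, we know only of sufficient conditions for existence \cite{Yu,DM} and of three conjectures stated in \cite{GJY}.

Our aim is to solve the problem for all $(d,k,H)$. Let $q$ be the number of odd entries of $k$ if there is at least one, and let $q:=2$ otherwise. The answer depends on which of four exponents is the largest:
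\begin{equation}\label{exponents}
a:=2-H(d+m),\qquad b:=1-\frac{Hd}2,\qquad c:=1-q(1-H),\qquad \frac12 .
\end{equation}
Call their maximum $\gamma$, and put
\[
N:=\eps^{-\frac1{2H}},\qquad A_N:=N^a(\alpha_\eps-\E\alpha_\eps).
\]
Let $W$ be a Brownian motion independent of $B$, and let $Z_q$ be the Hermite process of order $q$ built from $B$ in Lemma \ref{lem:long}. We will prove (Theorem \ref{thm:main}) that $A_N$ behaves as follows in $C[0,T]$, jointly with $B$ and up to explicit constants.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Range & Size of $A_N$ & Limit\\ \hline
$a>\max\{b,c,\half\}$ & $N^a$ & a functional of $B$\\
$c=\gamma>\half$; $b<c$ or $a=c$ & $N^c$, times $\log N$ if $a=c$ & $Z_q$\\
$b=\gamma>\half$; $c<b$ or $a<b$ & $N^b$, times $\sqrt{\log N}$ if $a=b$ & $W\circ L$, plus $Z_q$ if $b=c$\\
$\gamma=\half$; $c<\half$ or $q=1$ & $\sqrt N$, times $\sqrt{\log N}$ for each & $W$, possibly plus $Z_1$\\
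 & \quad of $a,b$ that equals $\half$ & \quad if $c=\half$\\
$\gamma=c=\half$; $q\ge2$ & $\sqrt{N\log N}$, times $\log N$ if $a=\half$ & $W$\\ \hline
\end{tabular}
\end{center}
We single out three consequences.

First, $\alpha_\eps(T)-\E\alpha_\eps(T)$ converges in $L^2$ if and only if
\begin{equation}\label{threshold}
H<\min\Big\{\frac3{2(d+m)},\ \frac2{d+2m}\Big\}.
\end{equation}
For $d\ge3$ and $m\ge1$, it is conjectured in \cite{GJY} that (1) the threshold is $H_0:=\frac3{2(d+m)}$; (2) $A_N(T)/\sqrt N$ is asymptotically normal for $H_0<H<\frac12$ ($m$ odd) or $H_0<H<\frac34$ ($m$ even); (3) $A_N(T)/\sqrt{N\log N}$ is asymptotically normal at $H=H_0$. By the table, (1) and (2) are true exactly when $2m\le d$, and (3) is true exactly when $2m<d$. For $d=3$ and $m=2$, for example, the threshold is $\frac27$ rather than $\frac3{10}$, and the limit is not Gaussian for $\frac27\le H<\frac13$.

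Second, in the setting of \cite{JN1}, that is $d=m=1$ and $\frac23<H<1$, we obtain
\[
\eps^{\frac32-\frac1H}\alpha_\eps\longrightarrow-\frac{1}{\sqrt{2\pi}}\Big(\int_0^\infty\frac{u\,du}{(1+u^{2H})^{3/2}}\Big)B
\qquad\text{in }L^p(\Omega;C[0,T]),\quad p<\infty .
\]
We also identify the fluctuations of the remainder. If $J_n$ is the projection on the $n$th Wiener chaos, Theorem \ref{thm:mixed} gives
\[
\eps^{\frac34-\frac1{2H}}\Big(\alpha_\eps-\sum_{n\le1/(2-2H)}J_n\alpha_\eps\Big)\stackrel{Law}{\longrightarrow}\sigma_0\,W\circ L .
\]
For $H<\frac56$ only the first chaos is subtracted.

Third, we obtain the functional limit theorem for $k=0$ and $Hd=\frac32$ asked for in \cite{JN2}. In the plane, where $H=\frac34$, it reads
\[
(\log(1/\eps))^{-3/2}(\alpha_\eps-\E\alpha_\eps)\stackrel{Law}{\longrightarrow}\frac1{12\pi}W .
\]

The proof sets aside the finitely many chaoses with long memory and treats all the others together. Tightness comes from a Rosenthal-type inequality, iterated over scales as is customary for mixing sequences. We derive this inequality from Meyer's inequalities, whose use for tightness goes back to \cite{JN2,NN}, and from the local independence of fractional Brownian motion due to Norros and Saksman \cite{NS}. Limits in law are identified through two conditional moments, in the spirit of \cite{DeM}. Mixed Gaussian limits related to $W\circ L$ are known for the $L^2$ modulus of Brownian local time \cite{CLMR}, and for two independent fractional Brownian motions with $\frac2{d+1}<H<\frac2d$ \cite{NX}.

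Section 2 contains notation and the chaos decomposition. Moments are estimated in Section 3, and the limit theorems are proved in Section 4. Section 5 collects the technical lemmas.

\section{Preliminaries}
\subsection{Fractional Brownian motion}

We index $B=(B^1,\dots,B^d)$ by $\R$ and assume that it generates the underlying $\sigma$-field. Its coordinates are independent centered Gaussian processes with $B_0=0$ and $\E(B^i_t-B^i_s)^2=|t-s|^{2H}$. The horizon $T>0$ is fixed. The letters $C,\delta$ denote positive constants that do not depend on $\eps$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.

Let $\Hg$ be the completion of the $\R^d$-valued step functions for the norm
\begin{equation}\label{spectral}
\|h\|^2:=\E B(h)^2=C_H\int_\R|\hat h(\theta)|^2|\theta|^{1-2H}d\theta,\qquad B(h):=\int h\cdot dB .
\end{equation}
This is a space of distributions in which $C_c^\infty$ is dense. For a compact interval $I$, we write $\Hg_I$ for the closed subspace generated by the step functions supported in $I$, and $\Pi_I$ for the projection onto it. The $\sigma$-field generated by the increments of $B$ in $I$ is $\Fc_I$, and $\Fc_t:=\Fc_{[0,t]}$. The covariance of $B$ is locally H\"older of order $2H\wedge1>H$. Hence
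\begin{equation}\label{weaknull}
|u|^{-H}(B_{t+u}-B_t)\to0\quad\text{weakly in }L^2(\Omega)\text{ as }u\to0 .
\end{equation}

The Mandelbrot--Van Ness representation gives $\Var(B^1_t\mid\Fc_s)\ge\delta(t-s)^{2H}$. So the conditional covariance matrix of $n$ consecutive normalized increments has determinant at least $\delta^n$ and trace at most $n$. This yields local nondeterminism: for $0\le t_0<\dots<t_n$ and $\eta_j\in\R^d$,
\begin{equation}\label{LND}
\Var\Big(\sum_{j=1}^n\eta_j\cdot(B_{t_j}-B_{t_{j-1}})\Bigm|\Fc_{t_0}\Big)\ge\delta_n\sum_{j=1}^n|\eta_j|^2(t_j-t_{j-1})^{2H}.
\end{equation}
For $X$ in the first chaos we have $\Var(X+B(h)\mid\Fc_s)\ge\frac12\Var(X\mid\Fc_s)-\|h\|^2$, and therefore
\begin{equation}\label{charf}
\big|\E[e^{iX+iB(h)}\mid\Fc_s]\big|\le e^{\|h\|^2/2}\,e^{-\Var(X\mid\Fc_s)/4}.
\end{equation}

We use three standard facts, valid for $1<p<\infty$ (see \cite[Sections 1.4 and 1.5]{Nu}). Each $J_n$ is bounded on $L^p$. All $L^p$ norms are equivalent on a fixed chaos. Finally, let $D$ be the Malliavin derivative and $\mathcal N:=\sum_n nJ_n$. Meyer's inequalities, with the lower-order terms removed by the $L^p$ Poincar\'e inequality, state that
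\begin{equation}\label{Meyer}
\|X\|_p\asymp\|D^n\mathcal N^{-n/2}X\|_{L^p(\Omega;\Hg^{\otimes n})}\qquad\text{if }J_0X=\dots=J_{n-1}X=0 .
\end{equation}

We say that processes $Y_N$ converge \emph{strongly} if they converge in $L^p(\Omega;C[0,T])$ for all $p<\infty$. We write $Y_N\Rightarrow Y$ if $(B,Y_N)\to(B,Y)$ in law in $C(\R;\R^d)\times C[0,T]$. Suppose that $Y_N(0)=0$ and
\begin{equation}\label{holder}
\|Y_N(t)-Y_N(s)\|_p\le C_p|t-s|^{1/4}\qquad(s,t\in[0,T],\ N\ge2,\ p<\infty).
\end{equation}
By Kolmogorov's criterion, a H\"older norm of $Y_N$ is then bounded in every $L^p$. In particular the family is tight, and $L^2$ convergence at each time implies strong convergence.

\subsection{Chaos decomposition for $\alpha_\eps$}

For a bounded set $Q\subset\{(s,t):0\le s\le t\}$, put
\[
\alpha_\eps(Q):=\int_Q\partial^kp_\eps(B_t-B_s)\,ds\,dt,\qquad A_N(Q):=N^a(\alpha_\eps(Q)-\E\alpha_\eps(Q)).
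\]
For any such set function $Y$, we write $Y[I]$ for its value on the triangle $\{(s,t)\in I^2:s\le t\}$, and $Y(t):=Y[0,t]$. Thus
\begin{equation}\label{split}
Y(t)-Y(s)=Y[s,t]+Y([0,s]\times[s,t]).
\end{equation}
By self-similarity, $A_N(Q)$ has the law of $A_1(NQ)$, jointly with its chaotic components. This law is invariant under time shifts.

Let $X:=B_t-B_s$ and $u:=t-s$, and denote Wick monomials by $:\!X^l\!:$. The expansion $f(X)=\sum_l\E[\partial^lf(X)]:\!X^l\!:/\,l!$ and the semigroup property of $p_\eps$ give
\begin{equation}\label{chaos}
J_n\,\partial^kp_\eps(X)=(\eps+u^{2H})^{-\frac{d+m+n}2}P_n(X),\qquad P_n(X):=\sum_{|l|=n}\frac{\partial^{k+l}p_1(0)}{l!}:\!X^l\!: .
\end{equation}
If $X'$ is another increment and $\mu$ is the covariance of the first coordinates of $X$ and $X'$, then
\begin{equation}\label{beta}
\E[P_n(X)P_n(X')]=\beta_n\mu^n,\qquad\beta_n:=\sum_{|l|=n}\frac{(\partial^{k+l}p_1(0))^2}{l!}.
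\end{equation}
We have $\partial^{k+l}p_1(0)\ne0$ if and only if all entries of $k+l$ are even. So for $n\ge1$, $\beta_n>0$ if and only if $n\in\{q,q+2,\dots\}$. Fourier inversion gives, for $|\rho|<1$,
\[
\sum_{n\ge0}\beta_n\rho^n=(2\pi)^{-2d}\int_{\R^{2d}}\xi^k\eta^ke^{-\frac12(|\xi|^2+|\eta|^2-2\rho\,\xi\cdot\eta)}d\xi\,d\eta .
\]
Substituting $\eta=\rho\xi+z$, we find that as $\rho\uparrow1$,
\begin{equation}\label{blowup}
\sum_{n\ge0}\beta_n\rho^n\sim\kappa(1-\rho^2)^{-\nu},\qquad\nu:=m+\frac d2,\quad\kappa:=(2\pi)^{-d}\prod_{i=1}^d(2k_i-1)!! .
\end{equation}

Set $c_n:=1-n(1-H)$, so that $c=c_q$. Define
\[
f_n(u):=u^n(1+u^{2H})^{-\frac{d+m+n}2},\qquad F_n(U):=\int_0^Uf_n(u)\,du,
\]
\[
Z_{n,u}(t):=u^{-n}\int_{u\wedge t}^tP_n(B_s-B_{s-u})\,ds .
\]
Then \eqref{chaos} becomes
\begin{equation}\label{JnA}
J_nA_N(t)=N^{c_n}\int_0^{Nt}f_n(u)Z_{n,u/N}(t)\,du .
\end{equation}
We have $f_n(u)\le u^{a-c_n-1}$, and the two sides are equivalent at infinity. Hence
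\begin{equation}\label{Fn}
F_n(\infty)<\infty\ \text{ if }a<c_n,\quad F_n(N)\sim\log N\ \text{ if }a=c_n,\quad F_n(N)\asymp N^{a-c_n}\ \text{ if }a>c_n .
\end{equation}

Let $r\ge1$ be the smallest integer with $c_r<\frac12$. We split
\begin{equation}\label{decomp}
A_N=\sum_{q\le n<r}J_nA_N+R_N,\qquad R_N:=\sum_{n\ge r}J_nA_N .
\end{equation}
The first sum carries the long memory and is empty if $H<\frac12$. To describe the size of $R_N$, let $g:=\max\{a,b,\frac12\}$, let $\ell+1$ be the number of entries of $(a,b,\frac12)$ equal to $g$, and put
\[
\Lambda(U):=U^g(\log(e+U))^{\ell/2}.
\]

\section{Behavior of the moments of $\alpha_\eps$ and its chaotic components}

We begin with the variance of $R_N$. On $\mathcal D:=\{(x,u,v):x\in\R,\ 0<v<u\}$, define
\[
\rho:=\frac{\E[B^1_u(B^1_{x+v}-B^1_x)]}{\sqrt{(1+u^{2H})(1+v^{2H})}},\qquad\tau:=\operatorname{diam}([0,u]\cup[x,x+v])\in[u,u+|x|].
\]
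Put $\omega(u):=(1+u^{2H})^{-(d+m)/2}$ and $\Phi(z):=\sum_{n\ge r}\beta_nz^n$. By \eqref{chaos} and \eqref{beta},
\begin{equation}\label{var}
\E R_1(U)^2=2\int_{\mathcal D}(U-\tau)_+\,\omega(u)\omega(v)\Phi(\rho)\,dx\,du\,dv .
\end{equation}
By \eqref{blowup}, $\Phi(|z|)\le C\overline\Phi(z)$, where $\overline\Phi(z):=|z|^r(1-z^2)^{-\nu}$. Let $\overline V(U)$ be the right-hand side of \eqref{var} with $\overline\Phi$ in place of $\Phi$. We also need
\[
\rho_0(y,\lambda):=\lambda^{-H}\E[B^1_1(B^1_{y+\lambda}-B^1_y)],\qquad\Gamma(u):=\int_{[-u,u]^2}\frac{dx\,dx'}{(2+|x|^{2H}+|x'|^{2H})^{\nu}}.
\]
Since $2H\nu=2+2(b-a)$, there is $\Gamma_*\in(0,\infty)$ such that, as $u\to\infty$,
\begin{equation}\label{Gamma}
\Gamma(u)\to\Gamma_*\ \text{ if }a<b,\quad\Gamma(u)\sim\Gamma_*\log u\ \text{ if }a=b,\quad\Gamma(u)\asymp u^{2(a-b)}\ \text{ if }a>b .
\end{equation}

\begin{lemma}\label{lem:var}
We have $\overline V(U)\le C\Lambda(U)^2$ for $U\ge1$. If $g=\frac12$, then $\E R_1(U)^2/\Lambda(U)^2\to\sigma_1^2\in(0,\infty)$ as $U\to\infty$, where
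\begin{equation}\label{sigma1}
\sigma_1^2:=\begin{cases}
2\int_{\mathcal D}\omega(u)\omega(v)\Phi(\rho)\,dx\,du\,dv&\text{if }a,b<\frac12,\\[2pt]
2\int_0^1\int_\R\lambda^{-3/2}\Phi(\rho_0(y,\lambda))\,dy\,d\lambda&\text{if }b<a=\frac12,\\[2pt]
\kappa\Gamma_*/\ell&\text{if }a\le b=\frac12 .
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(u):=\int_0^u\int_\R\omega(u)\omega(v)\Phi(\rho)\,dx\,dv$, and define $\overline\psi$ in the same way from $\overline\Phi$.

\step{I}
Put $x':=x+v-u$. Call a point of $\mathcal D$ \emph{near} if $u\ge1$ and $|x|\vee|x'|\le u/4$, and \emph{far} otherwise. We have $|\rho|\le|\rho_0(x/u,v/u)|$ and $\rho^2\le u^{2H}/(1+u^{2H})$. By Lemma \ref{lem:rho}, $1-\rho^2\ge\delta$ at far points, and
\[
1-\rho^2\ge\delta u^{-2H}(2+|x|^{2H}+|x'|^{2H})
\]
at near points. There $v\ge u/2$, so the near points contribute at most $Cu^{2b-2}\Gamma(u)$ to $\overline\psi(u)$.

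For any $a'\in[a,2]$ we have $\omega(u)\le u^{a'-2}$. So the far points contribute at most
\begin{equation}\label{far}
Cu^{2a'-2}\int_0^1\int_\R\lambda^{a'-2}|\rho_0(y,\lambda)|^r\,dy\,d\lambda .
\end{equation}
By Lemma \ref{lem:rho}, this integral is finite if $a'>c_r$. The choice $a'=2$ shows that $\overline\psi$ is bounded on $(0,1)$. From now on take $a':=a$ if $a\ge\frac12$, and fix $a'\in(a\vee c_r,\frac12)$ otherwise. Then
\begin{equation}\label{psibar}
\overline\psi(u)\le Cu^{2a'-2}+Cu^{2b-2}\Gamma(u),\qquad u\ge1 .
\end{equation}
Since $\overline V(U)\le2U\int_0^U\overline\psi$, the first claim follows from \eqref{Gamma}.

\step{II}
Let $g=\frac12$. If $\ell=0$, then $\overline\psi$ is integrable, and dominated convergence in \eqref{var} gives the limit.

Let $\ell\ge1$ and $\theta:=1/\log U$. By \eqref{far} and \eqref{psibar}, the regions $\{u\le1\}$, $\{u\ge\theta^2U\}$ and $\{|x|\ge u/\theta\}$ contribute $o(\log^\ell U)$ to $\int_0^U\overline\psi$. Outside them, $\tau/U\le2\theta$. Therefore
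\begin{equation}\label{varpsi}
U^{-1}\E R_1(U)^2=2\int_1^U\psi(u)\,du+o(\log^\ell U).
\end{equation}

If $b<a=\frac12$, substitute $x=uy$ and $v=u\lambda$. The integrand of $u\psi(u)$ tends to $\lambda^{-3/2}\Phi(\rho_0)$. It is dominated by $C\lambda^{-3/2}\overline\Phi(\rho_0)$, which is integrable by \eqref{psibar} and Fatou's lemma. So $2u\psi(u)\to\sigma_1^2$, and \eqref{varpsi} gives the limit.

If $b=\frac12$, then for each fixed $\eta>0$ the points with $|x|\vee|x'|\ge\eta u$ contribute $o(\Gamma(u)/u)$ to $\psi(u)$, by Step I and \eqref{Gamma}. For the other points, note that $\rho$ is the correlation of $X_1:=B^1_u+\zeta_1$ and $X_2:=B^1_{u+x'}-B^1_x+\zeta_2$, where $\zeta_1,\zeta_2$ are auxiliary independent standard normal variables. Hence
\[
1-\rho^2=\frac{\Var(X_2-X_1\mid X_1)}{1+v^{2H}},\qquad X_2-X_1=(B^1_{u+x'}-B^1_u)-B^1_x+\zeta_2-\zeta_1 .
\]
As $u\to\infty$ and $\eta\to0$, the correlations of these four terms with each other and with $X_1$ tend to zero uniformly, by scaling. Thus $\rho\to1$ and $1-\rho^2\sim u^{-2H}(2+|x|^{2H}+|x'|^{2H})$ uniformly. The constraint $v<u$ reads $x'<x$, so \eqref{blowup} gives $2\psi(u)\sim\kappa\Gamma(u)/u$. Again \eqref{varpsi} gives the limit.

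\step{III}
It remains to check that $\sigma_1>0$ when $b<\frac12$. In both cases $\sigma_1^2=\int\Phi\,d\mathfrak m$ for a positive measure $\mathfrak m$ on $(-1,1)$ with $\int\overline\Phi\,d\mathfrak m<\infty$, and $\mathfrak m$ charges every interval $(1-\eta,1)$. By Lemma \ref{lem:rho}, $|\rho_0|$ is close to $1$ only for $(y,\lambda)$ close to $(0,1)$, where $\rho_0>0$. So $\mathfrak m$ vanishes near $-1$, and $\int z^nd\mathfrak m>0$ for large $n$. Step II applied to $\beta_nz^n$ shows that $\beta_n\int z^nd\mathfrak m$ is the limiting normalized variance of $J_nR_1(U)$. Hence $\sigma_1^2\ge\beta_n\int z^nd\mathfrak m>0$ for large $n$ with the parity of $q$.
\end{proof}

The next lemma extends the bound to all moments without losing a logarithm.

\begin{lemma}\label{lem:Lp}
Let $Y_N:=R_N/\Lambda(N)$ and $p<\infty$. For $N\ge2$ and intervals $I,I'\subset[0,T]$ with $\max I=\min I'$,
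\begin{equation}\label{Lp}
\|Y_N[I]\|_p\le C|I|^g,\qquad\|Y_N(I\times I')\|_p\le C(|I||I'|)^{1/4}.
\end{equation}
In particular, $Y_N$ satisfies \eqref{holder}.
\end{lemma}

\begin{proof}
The second bound follows from Lemma \ref{lem:rect} by scaling. For the first, it suffices to show that $\varphi(U):=\|R_1(U)\|_p/\Lambda(U)$ is bounded on $(0,\infty)$ for $p\ge4$. It is bounded on bounded sets, since $\|R_1(U)\|_p\le CU^2$.

Let $U\ge1$, let $K$ be an integer, and put $I_j:=[jU,(j+1)U]$. Then
\[
R_1(KU)=\sum_{j=0}^{K-1}R_1[I_j]+\sum_{j=1}^{K-1}R_1([0,jU]\times I_j).
\]
Apply Lemmas \ref{lem:blocks} and \ref{lem:var} to the first sum and Lemma \ref{lem:rect} to the second. Since $\Lambda(KU)\ge K^{1/2}\Lambda(U)$, we get
\[
\varphi(KU)\le C_K+CK^{(\vartheta-1)/2}\varphi(U),
\]
where $\vartheta<1$ and $C$ does not depend on $K$. Choose $K$ so that the last coefficient is at most $\frac12$, and iterate. Finally, \eqref{holder} follows from \eqref{Lp} and \eqref{split}.
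\end{proof}

We turn to the chaoses with $q\le n<r$ and $\beta_n>0$. Call $n$ \emph{critical} if $n\ge2$ and $a\le c_n=\frac12$. Define
\[
\Lambda_n(N):=\begin{cases}\sqrt{N\log N}\,F_n(N)&\text{if $n$ is critical},\\ N^{c_n}F_n(N)&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:long}
For such $n$, let $Y_N:=J_nA_N/\Lambda_n(N)$. Then $\|Y_N(t)-Y_N(s)\|_p\le C_p|t-s|^{1/2}$ on $[0,T]$. Moreover:
\begin{enumerate}
\item If $a\le c_n$ and $n$ is not critical, then $Z_n:=\lim_{u\to0}Z_{n,u}$ exists strongly and has positive variance at positive times, and $Y_N\to Z_n$ strongly.
\item If $n$ is critical, then $\E Y_N(t)^2\to\sigma_2^2t$, where
\begin{equation}\label{sigma2}
\sigma_2^2:=2\beta_n(H(2H-1))^n\times\begin{cases}1&\text{if }a<\frac12,\\ \frac13&\text{if }a=\frac12 .\end{cases}
\end{equation}
\end{enumerate}
\end{lemma}

Formally $Z_n(t)=\int_0^tP_n(\dot B_s)\,ds$. If $q=1$ and $k_i$ is the odd entry of $k$, then $Z_1=\partial_i\partial^kp_1(0)B^i$.

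\begin{proof}
It is enough to take $p=2$. If $H>\frac12$, put $\phi(z):=H(2H-1)|z|^{2H-2}$. For $u,v\le t$,
\begin{equation}\label{ZZ}
\E[Z_{n,u}(t)Z_{n,v}(t)]=\beta_n\int_u^t\int_v^t\phi_{u,v}(s'-s)^n\,ds'ds,
\end{equation}
where $\phi_{u,v}(z):=\int_{[0,1]^2}\phi(z+u\theta-v\theta')\,d\theta\,d\theta'$.

Suppose that $c_n>\frac12$. Then $\phi\in L^n_{\rm loc}$, and $\phi_{u,v}\to\phi$ in $L^n_{\rm loc}$ as $u,v\to0$. So $Z_{n,u}(t)$ converges in $L^2$ to a nonzero limit. By Jensen's inequality, $\|Z_{n,u}(t)-Z_{n,u}(s)\|_2\le C|t-s|^{c_n}$. Both facts also hold if $n=1$ and $H=\frac12$. Indeed, the increment is then a constant times a Wiener integral whose integrand lies in $[0,1]$, has integral at most $t-s$, and tends to $\mathbf 1_{[s,t]}$ almost everywhere.

In these cases \eqref{JnA} gives the bound on the increments. If $a\le c_n$, the image of $\mathbf 1_{[0,Nt]}f_n(u)\,du/F_n(N)$ under $u\mapsto u/N$ tends to the unit mass at $0$, by \eqref{Fn}. This proves part 1.

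Suppose now that $c_n=\frac12$ and $n\ge2$, so that $\phi(z)^n=(H(2H-1))^n/|z|$. For $v\le u$ we have $\phi_{u,v}^n\le C/u$ everywhere, and $\phi_{u,v}(z)=\phi(z)(1+O(u/|z|))$ for $|z|\ge2u$. It follows that
\begin{align*}
\|Z_{n,u}(t)-Z_{n,u}(s)\|_2^2&\le C|t-s|\log(e+T/u),\\
\E[Z_{n,u}(t)Z_{n,v}(t)]&=2\beta_n(H(2H-1))^n\,t\log(t/u)+O(1),\qquad v\le u\le t .
\end{align*}
The integral $\int_0^{NT}f_n(u)\sqrt{\log(e+NT/u)}\,du$ is always $O(F_n(N)\sqrt{\log N})$, and it is $O(N^{a-1/2})$ if $a>\frac12$. This gives the bound on the increments. For part 2, it remains to note that
\[
\frac1{F_n(N)^2\log N}\int_{[0,Nt]^2}f_n(u)f_n(v)\log\frac{Nt}{u\vee v}\,du\,dv
\]
tends to $1$ if $a<\frac12$. If $a=\frac12$, the substitution $u=N^x$, $v=N^y$ shows that it tends to $\int_{[0,1]^2}(1-x\vee y)\,dx\,dy=\frac13$.
\end{proof}

\section{Limit behavior of $\alpha_\eps$}

Let $\chi:=\int_\R e^{-|x|^{2H}/2}dx$. For $a\le b$, define $\sigma_0\in(0,\infty)$ by
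\begin{equation}\label{sigma0}
\sigma_0^2:=\frac{\chi^2}{(2\pi)^d}\times\begin{cases}\int_{\R^d}\xi^{2k}|\xi|^{-2/H}e^{-|\xi|^2}d\xi&\text{if }a<b,\\[2pt] H\int_{\mathbb S^{d-1}}\xi^{2k}d\xi&\text{if }a=b .\end{cases}
\end{equation}
The following is our main result.

\begin{theorem}\label{thm:main}
Let $d\ge1$, the multi-index $k$ and $H\in(0,1)$ be arbitrary. Let $a,b,c$ be given by \eqref{exponents}, and let $\gamma=\max\{a,b,c,\frac12\}$. Exactly one of the following cases occurs.
\begin{enumerate}
\item[(i)] $a>\max\{b,c,\frac12\}$, which is equivalent to \eqref{threshold}. Then $\alpha_\eps-\E\alpha_\eps$ converges strongly.
\item[(ii)] $c=\gamma>\frac12$, and $b<c$ or $a=c$. Then $A_N/(N^cF_q(N))\to Z_q$ strongly.
\item[(iii)] $b=\gamma>\frac12$, and $c<b$ or $a<b$. Then
\[
\frac{A_N}{\Lambda(N)}\Rightarrow\begin{cases}\sigma_0\,W\circ L&\text{if }c<b,\\ \sigma_0\,W\circ L+F_q(\infty)Z_q&\text{if }c=b .\end{cases}
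\]
\item[(iv)] $\gamma=\frac12$, and $c<\frac12$ or $q=1$. Then
\[
\frac{A_N}{\Lambda(N)}\Rightarrow\begin{cases}\sigma_1W&\text{if }c<\frac12,\\ \sigma_1W+\lambda_*Z_1&\text{if }c=\frac12 .\end{cases}
\]
Here $\lambda_*=F_1(\infty)$ if $d\ge3$, $\lambda_*=1$ if $(d,m)=(2,1)$, and $\lambda_*=0$ if $d=2$ and $m\ge3$.
\item[(v)] $\gamma=c=\frac12$ and $q\ge2$. Then $A_N/(\sqrt{N\log N}\,F_q(N))\Rightarrow\sigma_2W$.
\end{enumerate}
The constants $\sigma_0,\sigma_1,\sigma_2$ are positive. They are given by \eqref{sigma0}, \eqref{sigma1}, and \eqref{sigma2} with $n=q$. In cases (ii)--(v), the family $\alpha_\eps(T)-\E\alpha_\eps(T)$ is not tight.
\end{theorem}

We prove part (i) first, since it provides the process $L$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Condition \eqref{threshold} says that $a>\max\{b,\frac12\}$. We check that this forces $a>c$. If $H\le\frac12$, then $c\le\frac12$. If $H>\frac12$, then $d+m\le2$, and there are three possibilities. For $(d,m)=(1,0)$ we have $a>1>c$. For $(2,0)$ we have $H<\frac34$, so $c<\frac12$. For $(1,1)$ we have $H<\frac23$, so $c<\frac23<a$.

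In case (i), $\Lambda(N)$ and all the $\Lambda_n(N)$ are of order $N^a$. By Lemmas \ref{lem:Lp} and \ref{lem:long}, $\alpha_\eps-\E\alpha_\eps$ satisfies \eqref{holder}. By \eqref{chaos} and \eqref{beta},
\[
\operatorname{Cov}(\alpha_\eps(t),\alpha_{\eps'}(t))=\sum_{n\ge1}\beta_n\int\big((\eps+u^{2H})(\eps'+v^{2H})\big)^{-\frac{d+m+n}2}\mu^n .
\]
The integral is over pairs of subintervals of $[0,t]$, with lengths $u,v$ and covariance $\mu$. With $\eps'=\eps$ and $|\mu|$ in place of $\mu$, the sum stays bounded as $\eps\to0$. For the terms $n\ge r$ this is Lemma \ref{lem:var}. Terms with $n<r$ occur only if $H\ge\frac12$, and then $\mu\ge0$ and Lemma \ref{lem:long} applies. By monotone convergence, the expression converges absolutely at $\eps=\eps'=0$. By dominated convergence, the covariance has a limit as $\eps,\eps'\to0$. So $\alpha_\eps(t)-\E\alpha_\eps(t)$ is Cauchy in $L^2$.
\end{proof}

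If $Hd<1$, that is $b>\frac12$, part (i) applies to $k=0$, and the expectations converge as well. The limit $L$ is continuous and nondecreasing. The limit $L(Q)$ also exists for rectangles, which are signed sums of triangles, and $\E L(Q)=(2\pi)^{-d/2}\int_Q(t-s)^{-Hd}ds\,dt$.

The next two theorems contain the limits in law.

\begin{theorem}\label{thm:BM}
If $g=\frac12$, then $R_N/\Lambda(N)\Rightarrow\sigma_1W$. If $n$ is critical, then $J_nA_N/\Lambda_n(N)\Rightarrow\sigma_2W$.
\end{theorem}

\begin{proof}
Let $Y_N$ be either of the two families, and let $\sigma$ be the corresponding constant.

\step{I}
By Section 3, $Y_N$ satisfies \eqref{holder}, and for intervals $I\subset[0,T]$,
\begin{equation}\label{B1}
\|Y_N[I]\|_4\le C|I|^{1/2},\qquad\E Y_N[I]^2\to\sigma^2|I| .
\end{equation}
We claim that also
\begin{equation}\label{B2}
\|Y_N(I\times I')\|_4\to0\ \text{ if }\max I=\min I',\qquad Y_N[I]\to0\ \text{ weakly in }L^2 .
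\end{equation}
For $R_N$, the first claim follows from Lemma \ref{lem:rect}. For a critical chaos, \eqref{chaos} and $\omega(u)\le u^{-3/2}$ give
\[
\|J_nA_N(I\times I')\|_4\le C\int_0^{NT}u\,\omega(u)\,du\le C\sqrt N=o(\Lambda_n(N)).
\]
For the second claim it suffices to test against $:\!B(h)^n\!:$ with $h\in C_c^\infty$. By \eqref{spectral}, $|\E[B(h)(B_t-B_s)]|\le C|t-s|$. So, as in \eqref{JnA},
\[
\big|\E\big[A_N[I]:\!B(h)^n\!:\big]\big|\le CN^{c_n}F_n(NT).
\]
This is $o(\Lambda_n(N))$ if $n$ is critical. By \eqref{Fn}, it is $o(\Lambda(N))$ if $n\ge r$ and $g=\frac12$.

\step{II}
By \eqref{B1} and \eqref{B2},
\begin{equation}\label{gap}
\limsup_{N\to\infty}\|Y_N[s,t]-Y_N[s+\eta,t]\|_4\le C\eta^{1/2}.
\end{equation}
Apply Lemma \ref{lem:sep}(c) to $Y_N[s+\eta,t]$ and let $\eta\to0$. For $h\in\Hg$ and $G_N$ bounded in $L^2(\Fc_s)$, we obtain
\begin{equation}\label{B3}
\E\big[e^{iB(h)}G_NY_N[s,t]\big]\to0 .
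\end{equation}

\step{III}
We show that $Y_N[I]^2\to\sigma^2|I|$ weakly in $L^2$. The family is bounded in $L^2$; let $\Xi$ be a weak limit point. Divide $I$ into $K$ equal intervals $I_j$. By \eqref{B2}, $Y_N[I]-\sum_jY_N[I_j]\to0$ in $L^4$. The variables $e^{iB(h)}$ are total in $L^2$, so \eqref{B3} shows that $Y_N[I_j]Y_N[I_{j'}]\to0$ weakly for $j\ne j'$. Hence $\Xi=\sum_j\Xi_j$, where $\Xi_j$ is a weak limit point of $Y_N[I_j]^2$. This variable is $\Fc_{I_j}$-measurable and $\|\Xi_j\|_2\le C/K$. Lemma \ref{lem:blocks}(a) gives $\|\Xi-\E\Xi\|_2\le CK^{\vartheta-1}$. Since $K$ is arbitrary, $\Xi=\E\Xi=\sigma^2|I|$.

\step{IV}
Apply Lemma \ref{lem:sep}(c) to $Y_N[s+\eta,t]^2-\sigma^2(t-s-\eta)$ and use \eqref{gap}. For uniformly bounded $\Fc_s$-measurable $G_N$, we get
\[
\E\big[e^{iB(h)}G_N\big(Y_N[s,t]^2-\sigma^2(t-s)\big)\big]\to0 .
\]
By \eqref{split} and \eqref{B2}, we may replace $Y_N[s,t]$ by $Y_N(t)-Y_N(s)$ here and in \eqref{B3}. Lemma \ref{lem:mart} with $V(t)=\sigma^2t$ finishes the proof.
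\end{proof}

\begin{theorem}\label{thm:mixed}
Suppose that $\frac2{d+2m}\le H<\frac1d$, that is, $b\ge a$ and $b>\frac12$. Then $R_N/\Lambda(N)\Rightarrow\sigma_0\,W\circ L$.
\end{theorem}

\begin{proof}
Put $Y_N:=R_N/\Lambda(N)$ and $\widetilde Y_N:=N^a\alpha_\eps/\Lambda(N)$, and note that $N^a/\Lambda(N)\to0$. Fix $s<t$, an integer $K$, and $0<\eta<(t-s)/K$. Let
\[
t_j:=s+\frac jK(t-s),\qquad Q_j:=[0,t_j]\times[t_j+\eta,t_{j+1}],\qquad\Sigma_N:=\sum_{j=0}^{K-1}\widetilde Y_N(Q_j).
\]
We have
\[
Y_N(t)-Y_N(s)=\sum_jY_N(Q_j)+\sum_jY_N([0,t_j]\times[t_j,t_j+\eta])+\sum_jY_N[t_j,t_{j+1}].
\]
The set $Q_j$ lies away from the diagonal. By \eqref{chaos}, each $J_n\alpha_\eps(Q_j)$, $n\ge0$, is therefore bounded in $L^2$ as $\eps\to0$. Hence $Y_N(Q_j)-\widetilde Y_N(Q_j)\to0$ in $L^2$. We bound the other two sums by \eqref{Lp} and Lemma \ref{lem:blocks}(b), with $g=b$:
\begin{equation}\label{approxY}
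\limsup_{N\to\infty}\|Y_N(t)-Y_N(s)-\Sigma_N\|_2\le CK\eta^{1/4}+CK^{\frac12-b}.
\end{equation}
The formula for $\E L(Q)$ gives
\begin{equation}\label{approxL}
\E\Big|L(t)-L(s)-\sum_jL(Q_j)\Big|\le CK\eta+CK^{1-2b}.
\end{equation}

Let $G_N$ be $\Fc_s$-measurable and uniformly bounded. For $j'<j$, the variable $G_N\widetilde Y_N(Q_{j'})$ is $\Fc_{t_j}$-measurable and bounded in $L^2$. Expand $\Sigma_N$ and $\Sigma_N^2$, and condition each term on $\Fc_{t_j}$, where $j$ is the largest index in that term. Lemma \ref{lem:cond} gives
\[
\E\big[e^{iB(h)}G_N\Sigma_N\big]\to0,\qquad\E\Big[e^{iB(h)}G_N\Big(\Sigma_N^2-\sigma_0^2\sum_jL(Q_j)\Big)\Big]\to0 .
\]
Now let $\eta\to0$ and then $K\to\infty$ in \eqref{approxY} and \eqref{approxL}. The hypotheses of Lemma \ref{lem:mart} follow, with $V=\sigma_0^2L$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
The five cases are disjoint and exhaustive by inspection. We compare the terms of \eqref{decomp} using Lemmas \ref{lem:Lp} and \ref{lem:long}. By \eqref{Fn}, $\Lambda_n(N)\asymp N^a$ if $a>c_n$, and $\Lambda_n(N)=N^{c_n+o(1)}$ otherwise.

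(ii) If $a<c$, then $g<c$, and every term other than $J_qA_N$ has an exponent smaller than $c$. If $a=c$, those terms are $O(N^c\sqrt{\log N})$, while $\Lambda_q(N)\sim N^c\log N$. In both cases Lemma \ref{lem:long} gives the result.

(iii) Since $N^a=o(\Lambda(N))$, we have $\Lambda_n(N)=o(\Lambda(N))$ whenever $c_n<b$. If $c=b$, then $a<b$ and $\Lambda_q(N)/\Lambda(N)\to F_q(\infty)$. Apply Theorem \ref{thm:mixed} and Lemma \ref{lem:long}. The two limits may be added, because $Z_q$ is a function of $B$ and the convergence is joint with $B$.

(iv) If $c<\frac12$, then $A_N=R_N$. Otherwise $H=\frac12$, $d\ge2$, $A_N=J_1A_N+R_N$ and $\Lambda_1(N)/\Lambda(N)\to\lambda_*$. Apply Theorem \ref{thm:BM} and Lemma \ref{lem:long}.

(v) Here $A_N=J_qA_N+R_N$ and $q$ is critical. Since $H\ge\frac34$, the inequality $b\le\frac12$ forces $d\ge2$ and $b\le\frac14$. So $\Lambda(N)=o(\Lambda_q(N))$, and Theorem \ref{thm:BM} applies.

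In (ii)--(v), the normalization divided by $N^a$ tends to infinity, and the limit at time $T$ is not identically zero. This proves the last assertion.
\end{proof}

\section{Technical lemmas}

Lemmas \ref{lem:rho} and \ref{lem:rect} are consequences of local nondeterminism. Lemmas \ref{lem:sep} and \ref{lem:blocks} measure the dependence between different time intervals. Lemma \ref{lem:mart} is the criterion for convergence in law, and Lemma \ref{lem:cond} is the computation behind the mixed Gaussian limit.

\begin{lemma}\label{lem:rho}
For $0<\lambda\le1$,
\[
1-\rho_0(y,\lambda)^2\ge\delta\min\{1,|y|+|y+\lambda-1|\}^{2H},\qquad\int_\R|\rho_0(y,\lambda)|^rdy\le C\lambda^{r(1-H)}.
\]
\end{lemma}

\begin{proof}
By \eqref{LND} and stationarity of the increments,
\[
1-\rho_0^2=\min_{\theta\in\R}\Var\big(B^1_1-\theta(B^1_{y+\lambda}-B^1_y)\big)\ge\delta\,\big|[0,1]\setminus[y,y+\lambda]\big|^{2H}.
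\]
Since $\lambda\le1$, this set has at least half the measure of the symmetric difference of the two intervals. That measure is $|y|+|y+\lambda-1|$ if they meet, and at least $1$ otherwise.

Next, $\lambda^H\rho_0(y,\lambda)=\int_y^{y+\lambda}\varphi'$, where $\varphi(y):=\frac12(|y|^{2H}-|y-1|^{2H})$. By Minkowski's inequality it suffices to show that $\varphi'\in L^r(\R)$. At infinity, $\varphi'=O(|y|^{2H-2})$ and $r(2-2H)>1$. Locally, $\varphi'$ is bounded if $H\ge\frac12$. If $H<\frac12$, it is locally integrable and $r=1$.
\end{proof}

\begin{lemma}\label{lem:rect}
For each $p<\infty$ there is a function $\Theta\le C\Lambda$ on $(0,\infty)$ such that
\[
\|R_1(I\times I')\|_p\le C\sqrt{\Theta(|I|)\Theta(|I'|)}\qquad\text{whenever }\max I=\min I' .
\]
If $g=\frac12$, then $\Theta(U)=o(\Lambda(U))$ as $U\to\infty$.
\end{lemma}

\begin{proof}
We may take $p$ even. Since $J_0,\dots,J_{r-1}$ are bounded on $L^p$, we may also replace $R_1$ by $\alpha_1$. By Fourier inversion,
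\[
\E\,\alpha_1(I\times I')^p\le\int_{\R^{dp}}\prod_{j=1}^p|\xi_j|^me^{-|\xi_j|^2/2}\int_{I^p\times I'^p}e^{-\frac12\Var\sum_j\xi_j\cdot(B_{t_j}-B_{s_j})}ds\,dt\,d\xi .
\]
Order the $s_j$ by increasing distance from the common endpoint, using a permutation $\pi$, and order the $t_j$ likewise, using $\pi'$. Together with that endpoint, these times determine $2p$ gaps. The increment over the $j$th gap in $I$ has coefficient $\eta^\pi_j:=\xi_{\pi(j)}+\dots+\xi_{\pi(p)}$, and the one over the $j$th gap in $I'$ has coefficient $\eta^{\pi'}_j$. By \eqref{LND}, the time integral for this ordering is at most
\[
C\prod_jw_{|I|}(\eta_j^\pi)\prod_jw_{|I'|}(\eta_j^{\pi'}),\qquad w_U(\eta):=U\wedge|\eta|^{-1/H}.
\]
Separate the two products by the Cauchy--Schwarz inequality in $\xi$, and change variables. It remains to bound
\begin{equation}\label{chain}
\int_{\R^{dp}}\prod_{j=1}^p|\eta_j-\eta_{j+1}|^mw_U(\eta_j)^2e^{-\delta|\eta_j|^2}d\eta,\qquad\eta_{p+1}:=0,
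\end{equation}
by $C\Theta(U)^p$.

Put $\mathcal I_l(U):=\int_{\R^d}|\eta|^lw_U(\eta)^2e^{-\delta|\eta|^2}d\eta$ and $\Theta:=\sqrt{\mathcal I_0\mathcal I_{2m}}$. Use $|\eta_j-\eta_{j+1}|^m\le C(|\eta_j|^m+|\eta_{j+1}|^m)$ and expand the product. In each term, every $|\eta_j|^m$ occurs $0$, $1$ or $2$ times, and the multiplicities $0$ and $2$ are equally frequent. Since $\mathcal I_m\le\Theta$, the integral \eqref{chain} is at most $C\Theta(U)^p$.

For $U\le2$ we have $\Theta(U)\le CU^2\le C\Lambda(U)$. For $U\ge2$, the integral $\mathcal I_l(U)$ is $O(U^{2-H(d+l)})$, $O(\log U)$ or $O(1)$, according as $2-H(d+l)$ is positive, zero or negative. This exponent equals $2b$ for $l=0$, and $2(a-b)\le2b$ for $l=2m$. So $\Theta(U)=O(\log U)$ if $b\le0$. If $b>0$, then $\Theta(U)=O(U^{a\vee b})$ for $a\ne b$, and $\Theta(U)=O(U^b\sqrt{\log U})$ for $a=b$. Both claims on $\Theta$ follow.
\end{proof}

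Parts (a) and (b) of the next lemma are essentially contained in \cite{NS}. We include a short proof.

\begin{lemma}\label{lem:sep}
Let $I,I'$ be disjoint compact intervals.
\begin{enumerate}
\item[(a)] $\|\Pi_{[0,1]}\Pi_{[j,j+1]}\|\le C(1+j)^{2H-2}$ for all $j\ge0$.
\item[(b)] The operator $\Pi_I\Pi_{I'}$ is compact and has norm less than $1$.
\item[(c)] Let $G_N$ be bounded in $L^2(\Fc_I)$, and let $X_N\to0$ weakly in $L^2(\Fc_{I'})$. Then $\E[e^{iB(h)}G_NX_N]\to0$ for every $h\in\Hg$.
\end{enumerate}
\end{lemma}

\begin{proof}
For step functions $f_1,f_2$ supported in $I,I'$,
\[
\langle f_1,f_2\rangle_\Hg=H(2H-1)\iint f_1(x)\cdot f_2(y)\,|x-y|^{2H-2}dx\,dy .
\]
Multiply the kernel by a smooth cutoff that equals $1$ on $I\times I'$ and vanishes near the diagonal, and expand it in a double Fourier series. The coefficients decay faster than any power. Also $|\int f_1(x)e^{i\theta x}dx|\le C(1+|\theta|)\|f_1\|$, and likewise for $f_2$. To see this, insert a cutoff and use Plancherel's identity, \eqref{spectral} and the local integrability of $|\theta|^{2H-1}$.

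So $\Pi_I\Pi_{I'}$ is a norm-convergent sum of operators of finite rank, and is compact. For $I=[0,1]$ and $I'=[j,j+1]$ with $j\ge3$, every derivative of the kernel is $O(j^{2H-2})$, which gives (a). Elements of $\Hg_I$ and $\Hg_{I'}$ are distributions with disjoint supports, so $\Hg_I\cap\Hg_{I'}=\{0\}$. A compact operator attains its norm, and (b) follows.

For (c), the map $\E[\,\cdot\mid\Fc_I]$ acts on the $n$th chaos of $L^2(\Fc_{I'})$ as $(\Pi_I\Pi_{I'})^{\otimes n}$. By (b) it is compact on $L^2(\Fc_{I'})$, which settles the case $h=0$. By (b) again, $\Hg_I+\Hg_{I'}$ is closed. So $h=h_1+h_2+h_3$, with $h_1\in\Hg_I$, $h_2\in\Hg_{I'}$ and $h_3$ orthogonal to both spaces. The factor $e^{iB(h_3)}$ is independent of the rest. Now apply the case $h=0$ to $e^{iB(h_1)}G_N$ and $e^{iB(h_2)}X_N$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $I_1,\dots,I_K$ be consecutive intervals of equal length, let $p\ge2$, and let $X_j\in L^p(\Fc_{I_j})$ be centered. Put $x_p:=\max_j\|X_j\|_p$ and $\vartheta:=\frac{1+H}2$. The following bounds hold with constants that depend neither on $K$ nor on the length.
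\begin{enumerate}
\item[(a)] $\|\sum_jX_j\|_p\le CK^\vartheta x_p$.
\item[(b)] If $J_nX_j=0$ for all $n<r$, then $\|\sum_jX_j\|_2\le CK^{1/2}x_2$. If in addition $p\ge4$, then
\[
\Big\|\sum_jX_j\Big\|_p\le CK^{1/2}x_2+CK^{\vartheta/2}x_p .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $n=1$ in (a) and $n=r$ in (b). The variable $U_j:=D^n\mathcal N^{-n/2}X_j$ is $\Fc_{I_j}$-measurable and takes values in $\Hg_{I_j}^{\otimes n}$. By Lemma \ref{lem:sep}(a) and scaling,
\[
|\langle U_j,U_{j'}\rangle|\le C(1+|j-j'|)^{n(2H-2)}(\Xi_j+\Xi_{j'}),\qquad\Xi_j:=\|U_j\|^2_{\Hg^{\otimes n}}.
\]
Hence \eqref{Meyer} gives $\|\Xi_j\|_{p/2}\le Cx_p^2$ and
\[
\Big\|\sum_jX_j\Big\|_p^2\le C\Big(\sum_{l=1}^Kl^{n(2H-2)}\Big)\Big\|\sum_j\Xi_j\Big\|_{p/2}.
\]
For $n=1$ the sum over $l$ is at most $CK^H$, which proves (a). For $n=r$ it is bounded, which proves the first part of (b). If $p\ge4$, apply (a) with exponent $p/2$ to $\Xi_j-\E\Xi_j$. This gives $\|\sum_j\Xi_j\|_{p/2}\le CKx_2^2+CK^\vartheta x_p^2$, as required.
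\end{proof}

\begin{lemma}\label{lem:mart}
Let $Y_N$ be continuous $(\Fc_t)$-adapted processes that start at $0$ and satisfy \eqref{holder}. Let $V$ be a continuous, nondecreasing, integrable process that starts at $0$ and is a function of $B$. Suppose that
\begin{align*}
\E\big[e^{iB(h)}G_N(Y_N(t)-Y_N(s))\big]&\to0,\\
\E\big[e^{iB(h)}G_N\big((Y_N(t)-Y_N(s))^2-V(t)+V(s)\big)\big]&\to0
\end{align*}
for all $s<t$, all $h\in\Hg$ and all uniformly bounded $\Fc_s$-measurable $G_N$. Then $Y_N\Rightarrow W\circ V$.
\end{lemma}

\begin{proof}
The triples $(B,V,Y_N)$ are tight. Let $(B,V,Y)$ be a limit point in law. Take $h$ to be a step function and $G_N$ a bounded continuous function of $Y_N|_{[0,s]}$. By uniform integrability, the hypotheses pass to the limit. They say that $Y$ and $Y^2-V$ are martingales for the filtration $\sigma(B)\vee\sigma(Y(u),u\le t)$. Conditionally on $B$, the process $Y$ is thus a continuous martingale with deterministic bracket $V$. By L\'evy's theorem, its conditional law is that of $W\circ V$.
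\end{proof}

\begin{lemma}\label{lem:cond}
Suppose that $b\ge a$ and $b>\frac12$. Let $Q=I\times I'$, where $I=[0,s]$ and $I'\subset(s,\infty)$ is a compact interval. Fix $h\in\Hg$ and write $\E_hX:=\E[e^{iB(h)}X\mid\Fc_s]$. Then $|\E_h\alpha_\eps(Q)|\le C$, and
\[
\frac{N^{2a}}{\Lambda(N)^2}\,\E_h\big[\alpha_\eps(Q)^2\big]\to\sigma_0^2\,\E_hL(Q)\qquad\text{in }L^1 .
\]
\end{lemma}

\begin{proof}
Put $M_I(\xi):=\int_Ie^{i\xi\cdot B_u}du$ and $w(\xi):=(1+|\xi|)^{-1/H}$. Note that $w(\xi-\zeta)\le(1+|\zeta|)^{1/H}w(\xi)$. We have
\[
\alpha_\eps(Q)=(2\pi)^{-d}\int(i\xi)^ke^{-\eps|\xi|^2/2}M_I(-\xi)M_{I'}(\xi)\,d\xi .
\]
Since $I'$ is at a positive distance from $s$, \eqref{LND} and \eqref{charf} give $|\E_hM_{I'}(\xi)|\le Ce^{-\delta|\xi|^2}$. This proves the first claim. Taking $k=0$ and letting $\eps\to0$, it also gives
\begin{equation}\label{EL}
\E_hL(Q)=(2\pi)^{-d}\int M_I(-\zeta)\,\E_hM_{I'}(\zeta)\,d\zeta .
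\end{equation}
For the square, call the two frequencies $\xi$ and $\zeta-\xi$. Then
\begin{equation}\label{square}
\E_h\big[\alpha_\eps(Q)^2\big]=(2\pi)^{-2d}\iint\xi^k(\xi-\zeta)^ke^{-\frac\eps2(|\xi|^2+|\xi-\zeta|^2)}|\xi|^{-2/H}S(\xi,\zeta)S'(\xi,\zeta)\,d\xi\,d\zeta,
\end{equation}
where
\[
S(\xi,\zeta):=|\xi|^{1/H}M_I(-\xi)M_I(\xi-\zeta),\qquad S'(\xi,\zeta):=|\xi|^{1/H}\E_h[M_{I'}(\xi)M_{I'}(\zeta-\xi)].
\]
Consider the probability measure
\[
\mathsf P_\eps(d\xi):=z_\eps^{-1}\mathbf 1_{\{|\xi|>1\}}\,\xi^{2k}|\xi|^{-2/H}e^{-\eps|\xi|^2}d\xi .
\]
By \eqref{sigma0}, its normalizing constant satisfies
\begin{equation}\label{zeps}
z_\eps\sim(2\pi)^d\chi^{-2}\sigma_0^2\,\Lambda(N)^2N^{-2a}.
\end{equation}
In particular $z_\eps\to\infty$ and $z_\eps\ge\delta\eps^{\frac1H-m-\frac d2}$. The density of $\mathsf P_\eps$ is at most $C(1+\eps^{\frac1H-m})/z_\eps$, so it tends to zero uniformly.

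\step{I}
We show that
\begin{equation}\label{future}
|S'(\xi,\zeta)|\le Ce^{-\delta|\zeta|^2},\qquad S'(\xi,\zeta)\to\chi\,\E_hM_{I'}(\zeta)\ \text{ in }L^2\text{ as }|\xi|\to\infty .
\end{equation}
Write $S'=|\xi|^{1/H}\int_{I'^2}\E_h[e^{iX+i\zeta\cdot B_u}]\,du\,du'$, with $X:=\xi\cdot(B_{u'}-B_u)$. In the exponent, the increment over $[s,u\wedge u']$ has coefficient $\zeta$. The increment between $u$ and $u'$ has coefficient $\xi$ or $\zeta-\xi$. So the bound follows from \eqref{LND} and \eqref{charf}.

For the limit, substitute $u'=u+x|\xi|^{-1/H}$. Then $X$ has variance $|x|^{2H}$ and tends weakly to $0$, by \eqref{weaknull}. By Lemma \ref{lem:sep}(b), $\E[X\mid\Fc_s]\to0$ in $L^2$. The formula for a conditional Gaussian characteristic function now gives
\[
\E_h[e^{iX+i\zeta\cdot B_u}]\to e^{-|x|^{2H}/2}\,\E_he^{i\zeta\cdot B_u}\qquad\text{in }L^2 .
\]
For fixed $\zeta$, the left-hand side is at most $Ce^{-\delta|x|^{2H}}$ in modulus. Dominated convergence proves \eqref{future}.

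\step{II}
We show that
\begin{equation}\label{past}
\|S(\xi,\zeta)\|_2\le C(1+|\zeta|)^{\frac1{2H}},\qquad\int S(\xi,\zeta)\,\mathsf P_\eps(d\xi)\to\chi M_I(-\zeta)\ \text{ in }L^2 .
\end{equation}
Expand $\E|M_I(\xi)|^4$ and order the four times. The first and third of the three gaps between them have coefficient $\pm\xi$. So $\E|M_I(\xi)|^4\le Cw(\xi)^2$ by \eqref{LND}, which gives the bound.

Now fix $\zeta$. The density of $\mathsf P_\eps$ tends to zero uniformly, so the limit in \eqref{past} follows from
\begin{align}
\E\big[S(\xi,\zeta)\overline{M_I(-\zeta)}\big]&\to\chi\,\E|M_I(\zeta)|^2&&\text{as }|\xi|\to\infty,\label{cov1}\\
\E\big[S(\xi,\zeta)\overline{S(\xi',\zeta)}\big]&\to\chi^2\,\E|M_I(\zeta)|^2&&\text{as }|\xi|,|\xi'|,|\xi+\xi'|,|\xi-\xi'|\to\infty .\label{cov2}
\end{align}
With $X:=\xi\cdot(B_{u'}-B_u)$ and $X':=\xi'\cdot(B_{v'}-B_v)$, the left-hand side of \eqref{cov2} equals
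\[
(|\xi||\xi'|)^{1/H}\int_{I^4}\E\,e^{i(X'-X)+i\zeta\cdot(B_v-B_u)}\,du\,du'\,dv\,dv' .
\]
By \eqref{charf}, the integrand is at most $Ce^{-\Var(X'-X)/4}$ in modulus.

Suppose first that the intervals with endpoints $u,u'$ and $v,v'$ overlap. Up to signs, the middle gap then has coefficient $\xi\pm\xi'$, and each outer gap has coefficient $\xi$ or $\xi'$. By \eqref{LND}, such an ordering contributes at most
\[
Cw(\xi\pm\xi')\Big(\frac{w(\xi)}{w(\xi')}+\frac{w(\xi')}{w(\xi)}\Big)\le C\big(w(\xi)+w(\xi')+w(\xi\pm\xi')\big)\to0 .
\]
Here we used $1/w(\xi')\le C/w(\xi)+C/w(\xi\pm\xi')$ and the symmetric inequality.

On the set where the intervals are disjoint, substitute $u'=u+x|\xi|^{-1/H}$ and $v'=v+x'|\xi'|^{-1/H}$. The integrand is dominated by $Ce^{-\delta(|x|^{2H}+|x'|^{2H})}$. For $u\ne v$, the intervals are eventually disjoint, and $X$, $X'$ and $B_v-B_u$ are asymptotically uncorrelated. So the integrand tends to $e^{-(|x|^{2H}+|x'|^{2H})/2}\,\E e^{i\zeta\cdot(B_v-B_u)}$. This proves \eqref{cov2}. The same dominated convergence argument, without $X'$, proves \eqref{cov1}.

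\step{III}
Divide \eqref{square} by $z_\eps$. The region $|\xi|\le1$ contributes $O(1/z_\eps)$, because $|\E_h[M_{I'}(\xi)M_{I'}(\zeta-\xi)]|\le Ce^{-\delta|\zeta|^2}$. By the bounds in \eqref{future} and \eqref{past}, the remaining integral in $\xi$ has $L^1$ norm at most
\[
Ce^{-\delta|\zeta|^2}z_\eps^{-1}\int_{|\xi|>1}|\xi|^{2m-2/H}e^{-\eps|\xi|^2/2}d\xi\le Ce^{-\delta|\zeta|^2}.
\]
We may therefore pass to the limit for fixed $\zeta$. For $|\xi|>1$,
\[
\Big|\xi^k(\xi-\zeta)^ke^{-\frac\eps2(|\xi|^2+|\xi-\zeta|^2)}-\xi^{2k}e^{-\eps|\xi|^2}\Big|\le C_\zeta|\xi|^{2m-1}e^{-\eps|\xi|^2/4},
\]
and the integral of the right-hand side against $|\xi|^{-2/H}d\xi$ is $o(z_\eps)$. So, up to $o(1)$ in $L^1$, the integral in $\xi$ equals $\int SS'\,d\mathsf P_\eps$. By \eqref{future} and \eqref{past}, this tends to $\chi^2M_I(-\zeta)\E_hM_{I'}(\zeta)$ in $L^1$. With \eqref{EL}, we conclude that
\[
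z_\eps^{-1}\E_h\big[\alpha_\eps(Q)^2\big]\to(2\pi)^{-d}\chi^2\,\E_hL(Q)\qquad\text{in }L^1 .
\]
The lemma now follows from \eqref{zeps}.
\end{proof}

\end{document}
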